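\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\td}{\,\mathrm{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
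\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}

\begin{document}

\title{Fock spaces for all unitary highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize every irreducible unitary highest weight representation of a simple Hermitian Lie group on the space of all square integrable holomorphic sections of a vector bundle over a nilpotent $K_\CC$-orbit. The weight is positive and explicit: it is the product of an operator-valued $K$-Bessel function and a Riesz density on a symmetric cone. The result includes vector-valued and singular representations, exceptional groups and groups which are not of tube type. As an application we show that the image of the heat kernel transform of the associated matrix Bessel operator on a symmetric cone is always a weighted Bergman space.
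\end{abstract}

\section*{Introduction}

In the classical Fock space \cite{Bar61} the creation operators are multiplications by the coordinates of $\CC^n$. The inner product, which is dictated by the commutation relations, turns out to be integration against a positive weight. For this reason the heat semigroup maps $L^2(\RR^n)$ onto a weighted Bergman space.

The algebraic half of this picture exists for every simple Lie group $G$ of Hermitian type. Let $\frakg=\frakp^-\oplus\frakk\oplus\frakp^+$ be its complexified Lie algebra. An irreducible highest weight module $M_\tau$ with highest $K$-type $(\tau,V)$ is a quotient of the space of $V$-valued polynomials on $\frakp^+$, on which $\frakp^-$ acts by multiplication. Its support, the associated variety, is the closure of one of the $K_\CC$-orbits $\calO_0,\ldots,\calO_r$ in $\frakp^+$. The unitarizable $M_\tau$ were classified in \cite{EHW83,Jak83}. To obtain these representations by quantizing the orbits, one has to answer two analytic questions:
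\begin{itemize}
\item Is the invariant inner product an integral over the orbit against a positive weight?
\item Does the representation contain all square integrable holomorphic sections?
\end{itemize}

For $\mathrm{SU}(1,1)$ the weight is a $K$-Bessel function found by Barut--Girardello \cite{BG71}, and certain scalar representations of $\mathrm{U}(n,1)$ were treated in \cite{FF97}. For groups of tube type, Hilgert--Kobayashi--M\"ollers--{\O}rsted \cite{HKMO12} constructed the Fock model of the minimal representation, and M\"ollers \cite{Moe13} did so for all representations with $\dim V=1$. His Fock space consists of the square integrable restrictions of entire functions, and its weight is Clerc's $K$-Bessel function \cite{Cle88}. In \cite{Moe12} he deduced from this the image of the heat kernel transform for the Bessel operators on a symmetric cone. Related scalar constructions appear in \cite{MS16,FOO22}. The modules which come from compact dual pairs lie in a classical Fock space \cite{KV78} and inherit a positive measure from it. We are not aware of an answer to either question for general $\tau$, even within the holomorphic discrete series. Positivity is a real issue: it fails in the models of Brylinski--Kostant \cite{BK94} for non-Hermitian groups (see the discussion in \cite{Moe13}).\\

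Here we answer both questions affirmatively for all $G$ and all unitarizable $M_\tau$. We leave aside the trivial representation. Each orbit has the form $\calO_j=K\Omega_j$ with a symmetric cone $\Omega_j$ of rank $j$, and we write $\Omega=\Omega_r$. If $G$ is of tube type we put
\[
 \calK_\tau(x)=\int_\Omega e^{-(x|t+t^{-1})}\,\tau(P(t))\td t,\qquad x\in\Omega,
\]
where $P$ is the quadratic representation, and we let $R_\tau$ be the inverse Laplace transform of $\tau(P(y))$. In general both definitions contain an additional Gaussian average over a space of dimension $rb$, see \eqref{eq:R} and \eqref{eq:K}. Let $n=\dim\frakp^+$ and let $\Delta$ be the Jordan determinant.

\begin{thmalph}[see Theorems \ref{thm:factor} \&\ \ref{thm:measure} and Propositions \ref{prop:singular} \&\ \ref{prop:definite}]
Let $M_\tau$ be unitarizable with associated variety $\overline{\calO_j}$. There is exactly one positive $\End(V)$-valued measure on $\frakp^+$ which represents its inner product. It is concentrated on $\calO_j$ and has a $K$-equivariant real analytic density:
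\[
 \langle f,g\rangle=\int_{\calO_j}\langle\omega_\tau(z)f(z),g(z)\rangle\td z,\qquad f,g\in M_\tau.
\]
For $j=r$ the density is
\[
 \omega_\tau(x)=\pi^{-n}\Delta(x)^{-b}\,\calK_\tau(x)R_\tau(x),\qquad x\in\Omega.
\]
For $j<r$ it is the same expression for a subgroup of rank $j$, multiplied by an explicit scalar factor.
\end{thmalph}

Let $\KK_\tau(u,v)$ be the reproducing kernel of $M_\tau$ on the bounded symmetric domain. The positivity in Theorem A says that $\KK_\tau$ is a positive definite \emph{kernel} if and only if $u\mapsto\KK_\tau(u,-u)$ is a positive definite \emph{function} on the vector group $\frakp^+$.

The fibres of $M_\tau$ over $\calO_j$ form a homogeneous vector bundle $\calE_\tau$, whose fibre is Vogan's isotropy representation \cite{Vog91}.

\begin{thmalph}[see Proposition \ref{prop:definite} and Theorem \ref{thm:fock}]
The weight $\omega_\tau$ is a positive definite metric on $\calE_\tau$. The Hilbert space completion of $M_\tau$ is the space of all square integrable holomorphic sections of $\calE_\tau$ over $\calO_j$.
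\end{thmalph}

No condition is imposed at the boundary of the orbit, although $\calE_\tau$ may have algebraic sections which do not belong to $M_\tau$.

For $G$ of tube type the representation also has a Schr\"odinger model $L^2(\overline\Omega,\mu_\tau)$, where $\mu_\tau$ is an operator-valued Riesz measure. On it acts a matrix Bessel operator $B_\tau$, see \eqref{eq:B}. For $\dim V=1$ this is the operator studied in \cite{Moe12}.

\begin{thmalph}[see Theorem \ref{thm:heat}]
Let $G$ be of tube type, $M_\tau$ unitarizable and $t>0$. Then $e^{tB_\tau}$, followed by holomorphic extension, is a unitary isomorphism from $L^2(\overline\Omega,\mu_\tau)$ onto the Bergman space of sections of $\calE_\tau$ with weight a constant multiple of $e^{\frac1t\Re\tr(z)}\omega_\tau(\frac z{2t})$.
\end{thmalph}

We define $\omega_\tau$ as the Fourier transform of $\KK_\tau(u,-u)$. A deformation of the contour splits this integral over a complex space into the two real integrals $\calK_\tau$ and $R_\tau$. (Splittings of this kind are familiar for scalar integrals, see e.g.\ \cite{KLT86}.) The first factor is always positive, and the second is positive by unitarity. Their product is Hermitian and hence positive as well. Stationary phase reduces the singular orbits to this case. To exclude contributions from the boundary of the orbit we use analytic continuation in the parameter and restriction to subgroups of tube type. Theorem C then follows by a rescaling, as in the scalar case \cite{Moe12}. Section \ref{sec:example} works out a vector-valued example.\\

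\textbf{Notation.} Inner products are linear in the first variable. Subspaces and orbits in $\frakp^+$ carry the induced Euclidean volume. In formulas with values in $\End(V)$, elements of $\frakk$ and $K_\CC$ act through $\tau$.

\section{Highest weight modules and symmetric cones}

For the structure theory recalled here see \cite{Loo77} and \cite{FK94}.

\subsection{Hermitian Lie algebras}

Let $G$ be simply connected, let $K\subseteq G$ correspond to $\frakk$, and let $K_\CC$ be the simply connected group with Lie algebra $\frakk$. Integrals over $K$ are taken over the compact group $\Ad(K)$. Let $X\mapsto X^*$ be the antilinear map of $\frakg$ which is $-1$ on the Lie algebra of $G$. Put $Z=\frakp^+$.

An element $c\in Z$ is a \emph{tripotent} if $H_c=[c^*,c]$ satisfies $[H_c,c]=2c$. Fix a frame $c_1,\ldots,c_r$ of orthogonal primitive tripotents, and the $K$-invariant inner product on $Z$ with $(c_1|c_1)=1$. The joint eigenspaces of the $H_{c_i}$ give the Peirce decomposition
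\[
 Z=Z_2\oplus Z_1,\qquad Z_2=\bigoplus_{1\le i\le l\le r}Z_{il},\qquad Z_1=\bigoplus_{i=1}^rZ_{i0},
\]
where $Z_{ii}=\CC c_i$, $\dim Z_{il}=d$ for $i<l$, and $\dim Z_{i0}=b$. Tube type means $b=0$. The space $Z_2$ is the complexification of a simple Euclidean Jordan algebra $J$ with unit $\e=c_1+\cdots+c_r$ and symmetric cone $\Omega$. We write $L$, $P$, $\tr$, $\Delta$ for its multiplication, quadratic representation, trace and determinant, and $\bar v$ for the conjugation with respect to $J$. With $m=\dim J$ we have $n=m+rb$.

For $x\in Z_2$ put $\ell(x)=[\e^*,x]\in\frakk$. This element acts on $Z_2$ by $2L(x)$ and on $Z_1$ by an operator $\rho(x)$. The map $\rho$ is a self-adjoint Jordan algebra representation with $\Det\rho(x)=\Delta(x)^b$. For $y\in\Omega$ let
\[
 p(y)=\exp\ell(\log y)\in K_\CC,
\]
and extend $p$ holomorphically to $\Omega+iJ$. Then $p(y)$ acts on $Z_2$ by $P(y)$ and on $Z_1$ by $\rho(y)$. By connectedness, the usual identities for $P$ lift to $p$; for instance $p(P(x)y)=p(x)p(y)p(x)$.

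For $\zeta,\eta\in Z_1$ put $N(\zeta)=[\e^*,\zeta]\in\frakk$ and $F(\zeta,\eta)=N(\eta)^*\zeta\in Z_2$. We have $N(\zeta)x=\rho(x)\zeta$ for $x\in Z_2$, and $N(\zeta)Z_1=N(\zeta)^*Z_2=0$. Hence the $N(\zeta)$ commute and are nilpotent, $F(\zeta,\zeta)\in\overline\Omega$, and for $y\in\Omega$
\begin{equation}\label{eq:NF}
\begin{gathered}
 (F(\zeta,\eta)|y)=(\rho(y)\zeta|\eta),\qquad P(y)F(\zeta,\eta)=F(\rho(y)\zeta,\rho(y)\eta),\\
 \Ad(p(y))N(\zeta)=N(\rho(y)^{-1}\zeta).
\end{gathered}
\end{equation}

Let $J_j\subseteq J$ be the Peirce subalgebra with unit $\e_j=c_1+\cdots+c_j$. Denote its cone by $\Omega_j$, its determinant by $\Delta_j$ and its complexification by $Z^{(j)}$. The $K_\CC$-orbits in $Z$ are $\calO_j=K\Omega_j$, $0\le j\le r$. Polynomials on a subspace of $Z$ are extended to $Z$ by orthogonal projection.

\subsection{Highest weight modules}\label{sec:modules}

Let $(\tau,V)$ be an irreducible unitary representation of $K$, and let $\calP$ be the ring of holomorphic polynomials on $Z$. We identify $U(\frakg)\otimes_{U(\frakk+\frakp^+)}V$ with $\calP\otimes V$. For $v\in Z$ the element $v^*$ acts as multiplication by $(z|v)$, and $(kf)(z)=\tau(k)f(k^{-1}z)$ for $k\in K_\CC$. The inner product of $V$ extends uniquely to a Hermitian form with $\langle Xf,g\rangle=\langle f,X^*g\rangle$. The quotient by its radical is the irreducible module $M_\tau$. We call $\tau$ \emph{unitarizable} if the form is positive semidefinite.

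\begin{theorem}[Joseph \cite{Jos92}, see also \cite{Yam01}]\label{thm:joseph}
If $\tau$ is unitarizable, there is a $j$ such that the annihilator in $\calP$ of every non-zero element of $M_\tau$ is the prime ideal $I_j$ of $\overline{\calO_j}$.
\end{theorem}

We call $j$ the \emph{rank} of $\tau$, and speak of \emph{full rank} if $j=r$. Rank $0$ is the trivial representation, which we exclude. Let $V_z\subseteq V$ be the space of values at $z$ of elements of the radical. The spaces $V/V_z$, $z\in\calO_j$, form the vector bundle $\calE_\tau$. By Theorem \ref{thm:joseph}, $M_\tau$ embeds into its space of sections.

We will restrict $M_\tau$ to the Hermitian subalgebras $\frakg^{(i)}$ $(1\le i\le j)$ and $\frakg'$ whose $\frakp^+$-parts are $Z^{(i)}$ and
\[
 Z'=Z^{(j)}\oplus Z_{10}\oplus\cdots\oplus Z_{j0}.
\]
The $\frakg^{(i)}$ are of tube type. By unitarity, each restriction is an orthogonal algebraic direct sum of irreducible unitarizable highest weight modules. \emph{All these summands have full rank.} Indeed, $Z^{(i)}$ and $Z'$ are contained in $\overline{\calO_j}$, so no non-zero polynomial on them belongs to $I_j$.

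\subsection{The reproducing kernel}

For small $u,v\in Z$ define $\KK_\tau(u,v)\in\End(V)$ by
\[
 \langle\KK_\tau(u,v)\xi,\xi'\rangle=\langle e^{v^*}\xi,e^{u^*}\xi'\rangle .
\]
Then $\KK_\tau(u,v)=\tau(\kappa(e^ue^{v^*}))$, where $\kappa$ is the middle component in $\exp(\frakp^-)K_\CC\exp(\frakp^+)$. In particular
\begin{equation}\label{eq:equiv}
 \KK_\tau(u,v)^*=\KK_\tau(v,u),\qquad\KK_\tau(ku,(k^*)^{-1}v)=k\,\KK_\tau(u,v)\,k^{-1}.
\end{equation}
Let $\chi_\lambda$ be the character of $\frakk$ with $\chi_\lambda(H_{c_1})=-\lambda$, and put $\tau_\lambda=\tau\otimes\chi_\lambda$. Then $\KK_{\tau_\lambda}=h^{-\lambda}\KK_\tau$, where $h(u,v)$ is the generic norm, a polynomial in $(u,\bar v)$. Since some $\tau_\lambda$ with real $\lambda$ is algebraic, $\KK_\tau$ is a real power of $h$ times a polynomial. It therefore continues analytically along every path on which $h\neq0$.

\begin{lemma}\label{lem:kernel}
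For $u,v\in Z_2$ and $\zeta,\eta\in Z_1$ the following identities of power series hold:
\begin{align}
 \KK_\tau(\e+\zeta,v+\eta)&=e^{N(\zeta)}e^{-N(\eta)^*}p\bigl(\e-\bar v-F(\zeta,\eta)\bigr)e^{-N(\zeta)},\label{eq:kernelA}\\
 \langle e^{\e}e^{(v+\eta)^*}\xi,e^{\e}e^{(u+\zeta)^*}\xi'\rangle&=\bigl\langle e^{-N(\eta)^*}p\bigl(\e-u-\bar v-F(\zeta,\eta)\bigr)e^{-N(\zeta)}\xi,\xi'\bigr\rangle.\label{eq:kernelB}
\end{align}
\end{lemma}

\begin{proof}
For $v\in J$, the spectral theorem and a computation in $\mathrm{SL}_2$ give $\KK_\tau(\e,v)=p(\e-\bar v)$. This extends to $v\in Z_2$. Further, $\Ad(e^\e)\eta^*=\eta^*-N(\eta)^*$, so $e^\e e^{\eta^*}\in\exp(\frakp^-)e^{-N(\eta)^*}e^\e$. Hence
\begin{equation}\label{eq:kernelC}
 \KK_\tau(\e,v+\eta)=e^{-N(\eta)^*}p(\e-\bar v).
\end{equation}
Now \eqref{eq:kernelA} follows from \eqref{eq:equiv} with $k=e^{N(\zeta)}$, because $k\e=\e+\zeta$ and $k^*(v+\eta)=v+F(\eta,\zeta)+\eta$.

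For $g=e^{\e^*}e^\e$ one computes $\Ad(g^{-1})u=\bar u^*$ and $\Ad(g^{-1})\zeta=-N(\zeta)$. Therefore
\[
 e^{u+\zeta}\,g\,e^{(v+\eta)^*}=e^{\e^*}e^\e e^{(\bar u+v+F(\eta,\zeta)+\eta)^*}e^{-N(\zeta)},
\]
and \eqref{eq:kernelB} also follows from \eqref{eq:kernelC}.
\end{proof}

\begin{lemma}\label{lem:h}
\begin{enumerate}
\item[(1)] There is an $\varepsilon\in(0,\frac12]$ such that $\Re h(\delta\e+u,\delta\e-u)\ge\frac12(1+|u|^2)$ for $u\in Z$ and $0\le\delta\le\varepsilon$.
\item[(2)] The function $\Phi_\tau(u)=\KK_\tau(u,-u)$ is real analytic on $Z$. There is an exponent $a$ such that
\[
 D\Phi_{\tau_\lambda}(u)=O\bigl(h(u,-u)^{-\Re\lambda}(1+|u|)^a\bigr)
\]
for every product $D$ of constant vector fields and vector fields $u\mapsto Xu$, $X\in\frakk$.
\item[(3)] If $u,v$ lie in the complex span of one Jordan frame of $J$ and $\zeta\in Z_1$, then
\[
 h(u+\zeta,v-\zeta)=\Delta\bigl(\e-u\bar v+F(\zeta,\zeta)\bigr).
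\]
\end{enumerate}
\end{lemma}

\begin{proof}
The module $W=M_{\chi_{-1}}$ is finite-dimensional. Give it the inner product invariant under the compact real form, with highest weight vector $w_0$ of norm one. Then $h(u,v)=\langle e^{v^*}w_0,e^{-u^*}w_0\rangle$.

(1) Put $w(u)=e^{-u^*}w_0$. Then $h(u,-u)=\|w(u)\|^2\ge1+|u|^2$, and $h(\delta\e+u,\delta\e-u)=\langle e^{\delta\e^*}w(u),e^{-\delta\e^*}w(u)\rangle$. The operators $e^{\pm\delta\e^*}$ tend to the identity as $\delta\to0$.

(2) Differentiating $w(u)$ along one of these vector fields amounts to applying a constant operator on $W$. Hence $|D\,h(u,-u)|\le C_D\,h(u,-u)$. Moreover $D$ does not raise the degree of a polynomial.

(3) We may assume that the frame is $c_1,\ldots,c_r$. For a primitive tripotent $c$ the eigenvalues of $H_c$ on $W=U(\frakp^-)w_0$ are at most $1$. So the corresponding $\mathfrak{sl}_2$ has only constituents of dimension $1$ and $2$ in $W$. Write $\zeta=\sum\zeta_i$ with $\zeta_i\in Z_{i0}$. Since $Z_{ii}\oplus Z_{i0}$ has rank one, $\zeta_i$ is a multiple of a primitive tripotent, and $(\zeta_i^*)^2=0$ on $W$. Thus $w(\zeta)=\sum_Sw_S$, where $w_S=\prod_{i\in S}(-\zeta_i^*)w_0$ and $S\subseteq\{1,\ldots,r\}$. For the $i$-th $\mathfrak{sl}_2$, the vector $w_S$ is invariant if $i\in S$ and is a highest weight vector of weight $1$ otherwise. With $u=\sum u_ic_i$ and $v=\sum v_ic_i$ we obtain
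\[
 h(u+\zeta,v-\zeta)=\langle e^ue^{v^*}w(\zeta),w(\zeta)\rangle=\sum_S\|w_S\|^2\prod_{i\notin S}(1-u_i\bar v_i).
\]
This depends on $u$ and $v$ only through $u\bar v$. We may therefore replace $(u,\bar v)$ by $(\e,u\bar v)$ and apply \eqref{eq:kernelA} to $\chi_{-1}$.
\end{proof}

\subsection{Riesz measures}

The function $\tau(p(y))$ is a power of $\Delta(y)$ times a polynomial. Hence
\[
 \tau(p(y))=\int e^{-(x|y)}\td\mu_\tau(x),\qquad y\in\Omega,
\]
where $\mu_\tau$ is obtained from a scalar Riesz distribution \cite[Chapter VII]{FK94} by a matrix differential operator with constant coefficients. So $\mu_{\tau_\lambda}$ is an entire family of tempered distributions supported in $\overline\Omega$. It is a smooth function on $\Omega$, and for large $\lambda$ it is a continuous function of polynomial growth on $J$. Uniqueness of the Laplace transform gives
\begin{equation}\label{eq:muequiv}
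 \td\mu_\tau(kx)=k^{-1}\td\mu_\tau(x)\,k^{-1},\qquad k\in p(\Omega).
\end{equation}

\begin{theorem}[Clerc \cite{Cle95}, Hilgert--Neeb \cite{HN01}]\label{thm:clerc}
If $b=0$ and $\tau$ is unitarizable, then $\mu_\tau$ is a positive $\End(V)$-valued measure.
\end{theorem}

For $b=0$, formula \eqref{eq:kernelB} says that
\begin{equation}\label{eq:schroedinger}
 \langle e^\e f,e^\e f\rangle=\int e^{-\tr x}\langle\td\mu_\tau(x)f(x),f(x)\rangle,\qquad f\in\calP\otimes V.
\end{equation}
For general $b$ and $x\in\Omega$, let $\EE_x$ be the mean with respect to the Gaussian measure $\pi^{-rb}\Delta(x)^be^{-(\rho(x)\zeta|\zeta)}\td\zeta$ on $Z_1$. Define the \emph{Riesz density}
\begin{equation}\label{eq:R}
 R_\tau(x)=\EE_x\bigl[e^{N(\zeta)^*}\mu_\tau(x)e^{-N(\zeta)}\bigr]=\sum_\mm\frac{(-1)^{|\mm|}}{\mm!}(N^*)^\mm\mu_\tau(x)N^\mm.
\end{equation}
In the finite sum on the right, $N(\zeta)=\sum\zeta_iN_i$ in coordinates which are orthonormal for $(\rho(x)\cdot|\cdot)$.

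\begin{proposition}\label{prop:riesz}
Let $\tau$ be unitarizable of full rank.
\begin{enumerate}
\item[(1)] $\mu_\tau$ is an absolutely continuous positive measure. If $b=0$, the smallest eigenvalue $\nu$ of $-\tau(H_{c_1})$ satisfies $\nu>(r-1)\frac d2$.
\item[(2)] $R_\tau(x)$ is positive semidefinite for all $x\in\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By restriction to $\frakg^{(r)}$ we may assume $b=0$. Taking $f=\Delta\xi$ in \eqref{eq:schroedinger} shows that $\mu_\tau|_\Omega\ne0$. The group $G_\Omega$ generated by $p(\Omega)$ is a real form of $K_\CC$, so it acts irreducibly on $V$. Let $\xi_0$ be a unit eigenvector of its triangular subgroup, with $\tau(H_{c_i})\xi_0=-s_i\xi_0$. The roots of the triangular subgroup are non-negative on $H_{c_r}$, which is $K$-conjugate to $H_{c_1}$. Hence $s_r=\nu$.

If $y^{-1}=g\e$ with $g$ triangular, then $\langle p(y)\xi_0,\xi_0\rangle=\|g^{-1}\xi_0\|^2=\Delta_{\mathbf s}(y^{-1})$, where $\Delta_{\mathbf s}$ is the generalized power function. Thus $\sigma=\langle\mu_\tau\xi_0,\xi_0\rangle$ is the scalar Riesz distribution with parameter $\mathbf s$. By \eqref{eq:muequiv}, the measures $\langle\mu_\tau k\xi_0,k\xi_0\rangle$, $k\in G_\Omega$, are translates of $\sigma$. The vectors $k\xi_0$ span $V$ and $\mu_\tau$ is positive, so $\sigma|_\Omega\neq0$.

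On $\Omega$ the measure $\sigma$ is a multiple of $\Delta_{\mathbf s}(x)\Delta(x)^{-m/r}\td x$. This function is therefore locally integrable on $\overline\Omega$. By \cite[Chapter VII]{FK94} this means that $s_i>(i-1)\frac d2$ for all $i$, and then $\sigma$ is absolutely continuous. Hence so is $\mu_\tau$.

(2) The operator on the right of \eqref{eq:kernelB} equals
\[
 \int_\Omega e^{-\tr x+(u+\bar v|x)}\,e^{(\rho(x)\zeta|\eta)}e^{-N(\eta)^*}\mu_\tau(x)e^{-N(\zeta)}\td x.
\]
One obtains $\langle e^\e f,e^\e f\rangle$ by applying $f(\partial_{\bar v},\partial_{\bar\eta})$ and its conjugate in $(u,\zeta)$ at the origin. Take
\[
 f(z_2+z_1)=q(z_2)\Delta(z_2)^l\exp\bigl(N(\rho(z_2)^{-1}z_1)\bigr)\xi,
\]
where $q$ is a polynomial and $l$ is a fixed integer which clears the denominators. Under the integral $\partial_{\bar v}$ becomes $x$. In the coordinates of \eqref{eq:R} the Leibniz rule gives
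\[
 \sum_\mm\frac1{\mm!}\,\partial_{\bar\eta}^\mm\Bigl(e^{\zeta\cdot\bar\eta}e^{-\bar\eta\cdot N^*}\mu_\tau(x)e^{-\zeta\cdot N}\Bigr)\Big|_{\eta=0}N^\mm=R_\tau(x),
\]
which does not depend on $\zeta$. Therefore
\[
 0\le\langle e^\e f,e^\e f\rangle=\int_\Omega|q(x)|^2\Delta(x)^{2l}e^{-\tr x}\langle R_\tau(x)\xi,\xi\rangle\td x
\]
for all $q$. The signed measure against which $|q|^2$ is integrated has exponential moments. So polynomials are dense in the $L^2$-space of its total variation, and the measure is non-negative.
\end{proof}

\section{The weight}

In this section we define the weight as a distribution, compute it on the open orbit, and show that it is a positive measure whenever $\tau$ is unitarizable.

\subsection{The weight as a distribution}

Define an $\End(V)$-valued distribution $\omega_\tau$ on $Z$ by
\begin{equation}\label{eq:omega}
 \int_Ze^{2i\Im(u|z)}\td\omega_\tau(z)=\Phi_\tau(u).
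\end{equation}
By Lemma \ref{lem:h}~(2) it is a rapidly decreasing distribution. It can therefore be paired with polynomials and pushed forward along linear projections. By \eqref{eq:equiv} it is Hermitian and satisfies $\omega_\tau(kz)=k\,\omega_\tau(z)k^{-1}$ for $k\in K$. Comparing Taylor coefficients in \eqref{eq:omega} gives
\begin{equation}\label{eq:moments}
 \langle f,g\rangle=\int_Z\langle\td\omega_\tau(z)f(z),g(z)\rangle,\qquad f,g\in\calP\otimes V.
\end{equation}
A rapidly decreasing distribution with real analytic Fourier transform vanishes if all its moments vanish. We use this repeatedly. For example, it shows that $\omega_\tau f=0$ for every $f$ in the radical.

\begin{lemma}\label{lem:unique}
A positive $\End(V)$-valued measure which satisfies \eqref{eq:moments} equals $\omega_\tau$.
\end{lemma}

\begin{proof}
The Taylor series of $\KK_\tau(u,u)$ converges near $0$, so $\cosh(2\Re(u|z))$ is integrable for small $u$. The Fourier transform of the measure is therefore real analytic.
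\end{proof}

\subsection{The $K$-Bessel function}

We define the \emph{$K$-Bessel function} of $\tau$ by
\begin{equation}\label{eq:K}
 \calK_\tau(x)=\int_\Omega e^{-(x|t+t^{-1})}\,\EE_x\bigl[e^{N(\zeta)}p(t)e^{N(\zeta)^*}\bigr]\Delta(t)^b\td t,\qquad x\in\Omega.
\end{equation}
The integral converges because $\tau(p(t))$ grows at most polynomially in $t$ and $t^{-1}$. Since $\tau(p(t))$ is positive definite, so is $\calK_\tau(x)$.

\begin{theorem}\label{thm:factor}
For every $\tau$, unitarizable or not, $\omega_\tau$ is a continuous function on $\calO_r$, and
\[
 \omega_\tau(x)=\pi^{-n}\Delta(x)^{-b}\,\calK_\tau(x)R_\tau(x),\qquad x\in\Omega.
\]
If $\tau$ is unitarizable of full rank, then $\omega_\tau\ge0$ on $\calO_r$.
\end{theorem}

\begin{proof}
Replace $\tau$ by $\tau_\lambda$. Both sides are entire in $\lambda$ as $K$-equivariant distributions on $\calO_r=K\Omega$, so it suffices to prove the formula for large $\lambda$. We drop $\lambda$ from the notation and fix $x\in\Omega$. Fourier inversion gives
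\[
 \omega_\tau(x)=\pi^{-2n}\int_Ze^{-2i\Im(u|x)}\KK_\tau(u,-u)\td u.
\]
Up to a constant, this is the integral over the contour $v=-u$ of
\[
 \Theta=e^{-(u|x)-(x|v)}\KK_\tau(u,v)\td u\wedge\mathrm d\bar v .
\]
The form $\Theta$ is holomorphic of top degree in $(u,\bar v)$ wherever $h\neq0$, and hence closed.

\emph{Step 1: Deformation of the contour.} All our contours are parametrized by $(\alpha,\beta,\zeta)\in J\times J\times Z_1$ and have the form
\[
 u=p(t^{\frac12})u^\circ,\qquad v=p(t^{-\frac12})v^\circ,\qquad t=\exp(\theta\alpha)\in\Omega.
\]
By \eqref{eq:equiv} we have $h(u,v)=h(u^\circ,v^\circ)$. With $\varepsilon$ from Lemma \ref{lem:h} we perform three homotopies in succession.
\begin{enumerate}
\item[(i)] $\theta=0$ and $u^\circ,v^\circ=\delta\e\pm(\alpha+i\beta+\zeta)$, where $\delta$ runs from $0$ to $\varepsilon$.
\item[(ii)] $u^\circ,v^\circ=\varepsilon\e\pm((1-\theta)\alpha+i\beta+\zeta)$, where $\theta$ runs from $0$ to $1$.
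\item[(iii)] $\theta=1$ and
\[
 u^\circ=\e-\sigma y+\zeta,\qquad v^\circ=\e-(1-\sigma)\bar y-\zeta,\qquad y=\gamma\e-2i\beta.
\]
First $\sigma=\frac12$ and $\gamma$ runs from $2-2\varepsilon$ to $\frac12$. Then $\gamma=\frac12$ and $\sigma$ runs from $\frac12$ to $0$.
\end{enumerate}

The exponential factor of $\Theta$ is bounded in (i). In (ii) and (iii) we have
\begin{equation}\label{eq:phase}
 \Re\bigl((u|x)+(x|v)\bigr)\ge\varepsilon\,(x|t+t^{-1}).
\end{equation}
In (ii) this holds because $\alpha(t-t^{-1})\in\overline\Omega$. In (iii) it holds because $1-\sigma\gamma$ and $1-(1-\sigma)\gamma$ are at least $\varepsilon$.

In (i) and (ii), Lemma \ref{lem:h}~(1) gives $|h|\ge\frac12(1+(1-\theta)^2|\alpha|^2+|\beta|^2+|\zeta|^2)$. In (iii) put $\sigma'=\sigma(1-\sigma)\le\frac14$. Lemma \ref{lem:h}~(3), applied to a frame of $\beta$, gives $h=\Delta(y-\sigma'y^2+F(\zeta,\zeta))=\Delta(A+iB)$ with
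\[
 A=(\gamma-\sigma'\gamma^2)\e+4\sigma'\beta^2+F(\zeta,\zeta)\ge\tfrac14\e+F(\zeta,\zeta),\qquad B=-2(1-2\sigma'\gamma)\beta,
\]
and $1-2\sigma'\gamma\ge\varepsilon$. In terms of spectral norms,
\[
 |\Delta(A+iB)|=\Delta(A)\,|\Delta(\e+iP(A^{-\frac12})B)|\ge\Delta(A)\max\Bigl(1,\frac{\|B\|}{\|A\|}\Bigr).
\]
Hence $|h|\ge c(1+|\beta|+|\zeta|)$ for some $c>0$.

So $h$ never vanishes. The parameter space is contractible, so the power of $h$ in $\KK_\tau$ has a continuous branch, and $h$ stays positive at $(\alpha,\beta,\zeta)=0$. The polynomial part of $\KK_\tau$ and the derivatives of the parametrization are bounded by $C(1+|\alpha|+|\beta|+|\zeta|)^Ce^{C\theta|\alpha|}$, with $C$ independent of $\lambda$. By \eqref{eq:phase} the exponential factor absorbs $e^{C\theta|\alpha|}$, and it decays rapidly in $\alpha$ when $\theta\ge\frac12$. When $\theta\le\frac12$ the decay in $\alpha$ comes from $h^{-\lambda}$. For large $\lambda$ the pull-back of $\Theta$ therefore decays to any prescribed order, uniformly along the homotopies. By Stokes' theorem the integral does not change.

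\emph{Step 2: The final contour.} Here $u^\circ=\e+\zeta$ and $v^\circ=\e-\bar y-\zeta$. Substitute $y'=P(t^{-\frac12})y$ and $\zeta'=\rho(t^{-\frac12})\zeta$. The $Z_2$-components of $u$ and $\bar v$ are then $t$ and $t^{-1}-y'$. By \eqref{eq:kernelA}, \eqref{eq:equiv} and \eqref{eq:NF},
\[
 \KK_\tau(u,v)=e^{N(\zeta')}\,p(t)\,e^{N(\zeta')^*}p\bigl(y'+F(\zeta',\zeta')\bigr)\,e^{-N(\zeta')}.
\]
The Jacobian is block triangular. The multiple of $\mathrm du\wedge\mathrm d\bar v$ which is Lebesgue measure on the initial contour becomes $2^{-m}\Delta(t)^b\td t\td(\Im y')\td\zeta'$. Laplace inversion gives
\[
 \int_Je^{(y'|x)}p\bigl(y'+F(\zeta',\zeta')\bigr)\td(\Im y')=(2\pi)^me^{-(\rho(x)\zeta'|\zeta')}\mu_\tau(x).
\]
Therefore
\[
 \omega_\tau(x)=\pi^{-n}\Delta(x)^{-b}\int_\Omega e^{-(x|t+t^{-1})}\,\EE_x\bigl[e^{N(\zeta)}p(t)e^{N(\zeta)^*}\mu_\tau(x)e^{-N(\zeta)}\bigr]\Delta(t)^b\td t.
\]
Since the $N_i$ commute and $\EE_x[\zeta^\mm\bar\zeta^\nn]=\delta_{\mm\nn}\,\mm!$, the Gaussian mean equals
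\[
 \sum_{\mm,\nn}\frac{(-1)^{|\nn|}}{\mm!\,\nn!}N^\mm p(t)(N^*)^{\mm+\nn}\mu_\tau(x)N^\nn=\EE_x\bigl[e^{N(\zeta)}p(t)e^{N(\zeta)^*}\bigr]\,R_\tau(x).
\]
This proves the formula.

\emph{Step 3: Positivity.} Let $\tau$ be unitarizable of full rank. The matrix $\calK_\tau R_\tau$ is similar to $\calK_\tau^{1/2}R_\tau\calK_\tau^{1/2}$, so its eigenvalues are non-negative by Proposition \ref{prop:riesz}~(2). It is Hermitian because $\omega_\tau$ is.
\end{proof}

\subsection{Tube type and full rank}

Theorem \ref{thm:factor} does not exclude a part of $\omega_\tau$ supported on the boundary of $\calO_r$. We first exclude it for tube type. The argument also covers isolated unitary points, because the analytic continuation is allowed to pass through non-unitary parameters.

\begin{proposition}\label{prop:tube}
Let $b=0$ and let $\tau$ be unitarizable of full rank. Then $\omega_\tau$ is an absolutely continuous positive measure on $Z$.
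\end{proposition}

\begin{proof}
Fix $f\in\calP\otimes V$ and put $Q(z,w)=\int_K(kf)(z)\,(kf)(w)^*\td k\in\End(V)$. This polynomial in $(z,\bar w)$ is the same for all $\tau_\lambda$, $\lambda\in\RR$. It satisfies
\begin{equation}\label{eq:Q}
 k^{-1}Q(z,w)\,k=Q(k^{-1}z,k^*w)
\end{equation}
for $k\in K$, and then for $k\in K_\CC$ by holomorphy. In polar coordinates $z=kx$, Lebesgue measure on $Z$ is a multiple of $\Det L(x)\td x\td k$. For large $\lambda$ the distribution $\omega_{\tau_\lambda}$ is a rapidly decreasing continuous function. So Theorem \ref{thm:factor} gives
\begin{equation}\label{eq:double}
 \langle f,f\rangle_{\tau_\lambda}=C_0\int_\Omega\int_\Omega e^{-(x|t+t^{-1})}\Tr\bigl(\tau_\lambda(p(t))\mu_{\tau_\lambda}(x)Q(x,x)\bigr)\Det L(x)\td t\td x,
\end{equation}
with $C_0$ independent of $\lambda$. For fixed $t$ put $y=t+t^{-1}$ and $k=p(y^{-\frac12})$, and replace $x$ by $kx$. By \eqref{eq:muequiv} and \eqref{eq:Q} the integral over $x$ becomes
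\[
 \Psi_\lambda(t)=\int e^{-\tr x}\Det L(kx)\,\Tr\bigl(\tau_\lambda(p(\e+t^2))\td\mu_{\tau_\lambda}(x)\,Q(x,k^2x)\bigr).
\]
As a pairing with the distribution $\mu_{\tau_\lambda}$, this is entire in $\lambda$.

Let $t_1,\ldots,t_r$ be the eigenvalues of $t$. Since $y\ge2\e$, the coefficients of the polynomial $Q(x,k^2x)$ are bounded in $t$. On the open set $0<x<\e$ we have
\[
 0\le\Det L(kx)\le\Det L(y^{-1})\le C\prod_i(1+t_i)^{-1},
\]
so the coefficients of $\Det L(kx)$ obey the same bound. Finally, the norm of $\tau_\lambda(p(\e+t^2))$ is at most $\prod_i(1+t_i^2)^{-\nu-\Re\lambda}$. Hence
\[
 |\Psi_\lambda(t)|\le C\prod_i(1+t_i)^{-1-2\nu-2\Re\lambda},
\]
locally uniformly in $\lambda$. The radial density of $\mathrm dt$ is a multiple of $\prod_{i<l}|t_i-t_l|^d\le\prod_i(1+t_i)^{(r-1)d}$. So $\int_\Omega\Psi_\lambda(t)\td t$ is holomorphic in the half-plane $\nu+\Re\lambda>(r-1)\frac d2$. If $\lambda$ lies in this half-plane and $\mu_{\tau_\lambda}$ is an absolutely continuous tempered measure, the same estimates show that the double integral in \eqref{eq:double} converges absolutely and equals $\int_\Omega\Psi_\lambda(t)\td t$.

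The left side of \eqref{eq:double} is a polynomial in $\lambda$. It therefore equals $C_0\int_\Omega\Psi_\lambda(t)\td t$ in the whole half-plane. By Proposition \ref{prop:riesz}~(1) the half-plane contains $\lambda=0$, and $\mu_\tau$ is absolutely continuous. Thus \eqref{eq:double} holds for $\lambda=0$. Since $\omega_\tau\ge0$ on $\calO_r$, we can undo the average over $K$ and obtain
\[
 \langle f,f\rangle=\int_{\calO_r}\langle\omega_\tau(z)f(z),f(z)\rangle\td z.
\]
The claim follows from polarization and Lemma \ref{lem:unique}.
\end{proof}

\begin{lemma}\label{lem:marginal}
Let $\tau$ be unitarizable of rank $j$ and let $1\le i\le j$. Write $f\in M_\tau$ as a finite sum $\sum f_\alpha$ according to a decomposition $M_\tau=\bigoplus M_{\tau_\alpha}$ under $\frakg^{(i)}$. Then the push-forward of $\langle\omega_\tau f,f\rangle$ to $Z^{(i)}$ is $\sum\langle\omega_{\tau_\alpha}f_\alpha,f_\alpha\rangle$. In particular it is an absolutely continuous measure of mass $\|f\|^2$.
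\end{lemma}

\begin{proof}
Both distributions have real analytic Fourier transforms. Their moments agree, because $\langle qf,q'f\rangle=\sum\langle qf_\alpha,q'f_\alpha\rangle$ for polynomials $q,q'$ on $Z^{(i)}$. Proposition \ref{prop:tube} applies to each $\tau_\alpha$ by Section \ref{sec:modules}.
\end{proof}

\subsection{Singular representations}

Let $\tau$ be unitarizable of rank $j<r$. Put
\[
 \e''=\e-\e_j,\qquad Y=\bigoplus_{1\le i\le j<l\le r}Z_{il},\qquad n_Y=\dim Y=j(r-j)d.
\]
The subalgebra $\frakg'$ commutes with $\e''$ and $(\e'')^*$. Let $\omega'$ be the distribution \eqref{eq:omega} on $Z'$ for $\frakg'$ and the restriction of $\tau$ to $\frakk\cap\frakg'$. This restriction is a sum of unitarizable representations of full rank. So on the open orbit of $Z'$, the distribution $\omega'$ is non-negative and is given by Theorem \ref{thm:factor}. It commutes with $\tau(H_{\e''})$. Let $\Pi$ be the spectral projection of $\tau(H_{\e''})$ for the eigenvalue $-n_Y/2$.

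\begin{proposition}\label{prop:singular}
Outside $\overline{\calO_{j-1}}$ the distribution $\omega_\tau$ is a measure on $\calO_j$ with a smooth non-negative density, namely
\[
 \omega_\tau(x)=\pi^{-n_Y}\Delta_j(x)^{-(r-j)d}\,\omega'(x)\,\Pi,\qquad x\in\Omega_j.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: A chart.} Let $U=\{z\in Z:\Delta_j(z)\ne0\}$. Its $K$-translates cover $Z\setminus\overline{\calO_{j-1}}$. The space $Z^\flat=Z'\oplus Y$ is the sum of the eigenspaces $Z^{(j)}$ and $Y_1$ of $H_{\e_j}$ for the eigenvalues $2$ and $1$. By Gauss elimination,
\[
 \overline{\calO_j}\cap U=\calO_j\cap U=\bigl\{\exp([\e_j^*,\zeta])z:z\in Z^{(j)}\cap U,\ \zeta\in Y_1\bigr\}.
\]
This is the graph over $Z^\flat\cap U$ of a rational map which is quadratic in the $Y_1$-variable. In particular it is tangent to $Z^\flat$ along $\Omega_j$. Both $I_j$ and its complex conjugate annihilate $\omega_\tau$. Hence $\omega_\tau|_U$ is supported on the graph and involves no normal derivatives. It is the lift to the graph of the push-forward $w$ of $\omega_\tau$ to $Z^\flat$.

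\emph{Step 2: Regularity.} We claim that $\varphi w$ is a Schwartz function on $Z^\flat$ for every $\varphi\in C_c^\infty(Z^{(j)}\cap U)$. The Fourier transform of $w$ is $\Phi_\tau|_{Z^\flat}$. The sum $\frakk^\flat$ of the non-negative eigenspaces of $\operatorname{ad}H_{\e_j}$ in $\frakk$ preserves $Z^\flat$. By Lemma \ref{lem:h}~(2), $w$ stays in one fixed Sobolev space under all products of multiplications by coordinates and of the linear vector fields transposed to $\frakk^\flat$.

These vector fields span the tangent space at each point of $Z^\flat\cap U$. Indeed, the elements $[\e_j^*,\zeta]$ give the directions in $Y_1$, with coefficients depending only on the $Z^{(j)}$-variable, and $\frakk\cap\frakg^{(j)}$ gives the remaining directions. Over the support of $\varphi$, every constant vector field is thus a combination of them whose coefficients are smooth in the $Z^{(j)}$-variable and polynomial in the $Y_1$-variable. So all polynomial multiples of all derivatives of $\varphi w$ lie in one Sobolev space. This proves the claim.

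\emph{Step 3: Stationary phase.} Consider the function $q(z)=(z|\e'')$ on the graph. The eigenvalues of $H_{\e''}$ on $Z'$, $Y$ and $\e''$ are $0$, $1$ and $2$. Hence $q$ is a quadratic form in $y\in Y$ whose coefficients depend only on the $Z^{(j)}$-variable. At $x=\sum_{i\le j}x_ic_i\in\Omega_j$, and for $y=\sum y_i$ with $y_i\in J\cap\bigoplus_{l>j}Z_{il}$, it is
\[
 q=\tr(P(y)x^{-1})=\sum_{i\le j}\frac{|y_i|^2}{2x_i},
\]
the inverse being taken in $J_j$. Every point of $Z^{(j)}\cap U$ is conjugate to such an $x$ by an element of $K$ which fixes $\e''$ and preserves $Y$. Stationary phase for the non-degenerate form $\Im q$, which has signature zero, gives
\begin{equation}\label{eq:stationary}
 \lim_{s\to\infty}s^{n_Y}\int_Ye^{-2is\Im q}\,w(z'+y)\td y=\pi^{n_Y}|\Delta_j(z')|^{(r-j)d}\,w(z'),
\end{equation}
locally uniformly in $z'\in Z'\cap U$.

The integral in \eqref{eq:stationary} is the push-forward of $e^{2i\Im(s\e''|z)}\omega_\tau$ to $Z'$. The Fourier transform of this push-forward is
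\[
 \Phi_\tau(u+s\e'')=\Phi_\tau(u)\,(1+s^2)^{\tau(H_{\e''})},\qquad u\in Z'.
\]
So the integral equals $\omega'(z')(1+s^2)^{\tau(H_{\e''})}$. Since the limit in \eqref{eq:stationary} exists, it must be $\omega'(z')\Pi$, and this matrix is non-negative.
\end{proof}

\subsection{Positivity of the weight}

\begin{theorem}\label{thm:measure}
The distribution $\omega_\tau$ is a positive measure if and only if $\tau$ is unitarizable. In that case, with $j$ the rank of $\tau$,
\[
 \langle f,g\rangle=\int_{\calO_j}\langle\omega_\tau(z)f(z),g(z)\rangle\td z,\qquad f,g\in\calP\otimes V,
\]
and no other positive measure on $Z$ represents the inner product.
\end{theorem}

\begin{proof}
If $\omega_\tau$ is positive then $\tau$ is unitarizable by \eqref{eq:moments}. Conversely, let $\tau$ be unitarizable of rank $j$. By Theorem \ref{thm:factor} and Proposition \ref{prop:singular}, the restriction of $\langle\omega_\tau f,f\rangle$ to $\{\Delta_j\ne0\}$ is a non-negative density on $\calO_j$. By monotone convergence, its integral is the mass which the push-forward to $Z^{(j)}$ gives to $\{\Delta_j\neq0\}$. By Lemma \ref{lem:marginal} this mass is $\|f\|^2$. The set $\{\Delta_j=0\}$ has measure zero in $\calO_j$, so the formula holds for $f=g$. Now use polarization and Lemma \ref{lem:unique}.
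\end{proof}

\begin{proposition}\label{prop:definite}
Let $\tau$ be unitarizable of rank $j$. The density $\omega_\tau$ is real analytic on $\calO_j$, and $\ker\omega_\tau(z)=V_z$ for all $z\in\calO_j$.
\end{proposition}

\begin{proof}
Let $(u_i)$ be an orthonormal basis of $Z$. The Casimir element acts on $\calP\otimes V$ by a scalar. Hence
\[
 \sum_iu_iu_i^*=\sum_{l\ge1}X_l^2+X_0+C
\]
on this module, where $(X_l)_{l\geq1}$ is a basis of $\{X\in\frakk:X=X^*\}$, $X_0$ lies in the same space and $C\in\RR$.

Let $K_\CC$ act on distributions, regarded as sesquilinear forms, by $(k\omega)(f,g)=\omega(k^{-1}f,k^{-1}g)$. Write $D_X$ for the derived action of the real Lie algebra $\frakk$. If $X=X^*$, then $D_{iX}\omega_\tau=0$, and the forms $\langle Xf,g\rangle$ and $\langle X^2f,g\rangle$ are represented by $-\frac12D_X\omega_\tau$ and $\frac14D_X^2\omega_\tau$. Comparing moments, we find
\[
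 |z|^2\omega_\tau=\Bigl(\tfrac14\sum_{l\geq1}\bigl(D_{X_l}^2+D_{iX_l}^2\bigr)-\tfrac12D_{X_0}+C\Bigr)\omega_\tau.
\]
On $\calO_j$ this is an elliptic system with analytic coefficients, so $\omega_\tau$ is analytic.

For fixed $z$ and $\xi$, the same identity shows that $k\mapsto\langle(k\omega_\tau)(z)\xi,\xi\rangle$ is a non-negative solution of a scalar elliptic equation of second order on $K_\CC$. By Hopf's maximum principle it vanishes identically if it vanishes at one point. The kernels of the $\omega_\tau(z)$ therefore form a $K_\CC$-homogeneous, and hence algebraic, subbundle of $\calO_j\times V$.

As $\calO_j$ is quasi-affine, every $\xi\in\ker\omega_\tau(z)$ is the value at $z$ of some $f\in\calP\otimes V$ which restricts to a section of this subbundle. By Theorem \ref{thm:measure}, $f$ lies in the radical. So $\xi\in V_z$. The converse inclusion holds because $\omega_\tau$ annihilates the radical.
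\end{proof}

\section{The Fock space and the heat kernel transform}

Throughout this section $\tau$ is unitarizable of rank $j$.

\subsection{The Fock space}

Let $\calF_\tau$ be the space of all holomorphic sections $f$ of $\calE_\tau$ over $\calO_j$ with
\[
 \|f\|^2=\int_{\calO_j}\langle\omega_\tau(z)f(z),f(z)\rangle\td z<\infty.
\]
By Proposition \ref{prop:definite} it is a Hilbert space, and norm convergence in it implies locally uniform convergence. By Theorem \ref{thm:measure} it contains $M_\tau$ isometrically.

\begin{lemma}\label{lem:lower}
Let $b=0$ and $j=r$. For every bounded subset of $\calO_r$ there is a $c>0$ such that $\langle\omega_\tau(z)\xi,\xi\rangle\ge c\operatorname{dist}(\xi,V_z)^2$ for all $z$ in this subset and all $\xi\in V$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$ and $k=p(x^{\frac12})$. Replace $t$ by $kt$ in \eqref{eq:K} and use \eqref{eq:muequiv}. This gives
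\[
 \omega_\tau(x)=\pi^{-n}k\,A(x)\mu_\tau(\e)\,k^{-1},\qquad A(x)=\int_\Omega e^{-(x^2|t)-\tr(t^{-1})}p(t)\td t.
\]
For bounded $x$ we have $A(x)\ge\delta$ with some $\delta>0$. The eigenvalues of $\pi^n\omega_\tau(x)$ are those of $\mu_\tau(\e)^{\frac12}A(x)\mu_\tau(\e)^{\frac12}$. This matrix is at least $\delta\mu_\tau(\e)$ and has the same kernel. So the non-zero eigenvalues of the Hermitian matrix $\omega_\tau(x)$ are bounded below, and its kernel is $V_x$.
\end{proof}

\begin{theorem}\label{thm:fock}
The space of $K$-finite vectors in $\calF_\tau$ is $M_\tau$. Hence $\calF_\tau$ carries the irreducible unitary representation of $G$ with highest $K$-type $\tau$.
\end{theorem}

\begin{proof}
The group $K$ acts unitarily on $\calF_\tau$. Up to a character it acts through a compact group, so the $K$-finite vectors are dense. A $K$-finite holomorphic section of a homogeneous bundle is algebraic. Restricted to the affine set $\overline{\calO_j}\cap\{\Delta_j\ne0\}$, it is an element of $M_\tau[\Delta_j^{-1}]$. It therefore suffices to prove the following claim for all $G$ at once:
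\begin{quote}
$(C_i)$ If $\tau$ has rank at least $i$, then every $f\in M_\tau[\Delta_i^{-1}]$ of finite norm lies in $M_\tau$.
\end{quote}
With $\Delta_0=1$ the claim $(C_0)$ is trivial. Assume $(C_{i-1})$. Write $f=\Delta_i^{-l}g$ with $g\in M_\tau$, and decompose $g=\sum g_\alpha$ under $\frakg^{(i)}$. By Lemma \ref{lem:marginal},
\[
 \|f\|^2=\sum_\alpha\|\Delta_i^{-l}g_\alpha\|_{\tau_\alpha}^2 .
\]
So we may assume that $b=0$ and $i=j=r$.

Now $M_\tau$ is a torsion-free $\calP$-module, and hence locally free outside codimension two. By equivariance it is locally free on $\calO_r\cup\calO_{r-1}$. On this set the spaces $V/V_z$ form a vector bundle with a smooth quotient metric. By Lemma \ref{lem:lower}, $f$ is locally square integrable for this metric and Lebesgue measure. So it has no pole along the hypersurface $\calO_{r-1}$.

The module $(\calP f+M_\tau)/M_\tau$ is therefore supported in $\overline{\calO_{r-2}}$, which we read as empty for $r=1$. Since $\Delta_{r-1}$ vanishes on this set, $f\in M_\tau[\Delta_{r-1}^{-1}]$. Now $(C_{r-1})$ gives $f\in M_\tau$.
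\end{proof}

\subsection{The heat semigroup}

From now on let $b=0$. The element $\e\in\frakp^+$ acts on $\calP\otimes V$ by the \emph{Bessel operator}
\begin{equation}\label{eq:B}
 B_\tau=\Bigl(x\,\Big|\,\bigl(\tfrac\partial{\partial x}\bigr)^2\Bigr)-\tau\Bigl(\ell\bigl(\tfrac\partial{\partial x}\bigr)\Bigr),
\end{equation}
where the square of the gradient is taken in the Jordan algebra. For $\tau=\chi_\lambda$ this is the operator $B_\lambda$ of \cite{Moe12}.

The functions $\varphi_{y,\xi}(x)=e^{-(x|y)}\xi$, with $y\in\Omega$ and $\xi\in V$, span a dense subspace $\mathcal D$ of $L^2(\overline\Omega,\mu_\tau)$. Their inner products are
\[
 \langle\varphi_{y,\xi},\varphi_{y',\xi'}\rangle=\langle p(y+y')\xi,\xi'\rangle.
\]

\begin{proposition}
The operator $B_\tau$ is essentially self-adjoint and non-positive on $\mathcal D$, and
\begin{equation}\label{eq:semigroup}
 e^{tB_\tau}\varphi_{y,\xi}=\varphi_{y(\e+ty)^{-1},\,p(\e+ty)\xi},\qquad t\ge0.
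\end{equation}
\end{proposition}

\begin{proof}
The Jordan identity $p(y')p(y^{-1}+y'^{-1})p(y)=p(y+y')$ shows that $\calU\varphi_{y,\xi}=\varphi_{y^{-1},p(y)\xi}$ defines a unitary involution. The self-adjoint contraction semigroup $\calU e^{-t\tr x}\calU$ is given by the right side of \eqref{eq:semigroup}. It preserves $\mathcal D$, which is therefore a core for its generator. The derivative at $t=0$ is $((x|y^2)+\tau(\ell(y)))\varphi_{y,\xi}=B_\tau\varphi_{y,\xi}$.
\end{proof}

\subsection{The image of the heat kernel transform}

Sections of $\calE_\tau$ can be compared with elements of $L^2(\overline\Omega,\mu_\tau)$. Indeed, by \eqref{eq:schroedinger} the measure $\mu_\tau$ is supported in $\overline{\calO_j}$, and it annihilates $V_x$ for almost all $x$. The push-forward of $e^{-(x|\e-\e_j)}\mu_\tau$ to $J_j$ is the Riesz measure of the restriction of $\tau$ to $\frakk\cap\frakg^{(j)}$. It is absolutely continuous by Proposition \ref{prop:riesz}. So $\mu_\tau$ is concentrated on $\overline\Omega\cap\calO_j$.

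Let $\varrho$ be the scalar $-\tau(H_\e)$. For $t>0$ let $\calF_{\tau,t}$ be the space of holomorphic sections $f$ of $\calE_\tau$ with
\[
 \|f\|_t^2=(2t)^\varrho\int_{\calO_j}\langle\omega_\tau(z)f(2tz),f(2tz)\rangle\,e^{2\Re\tr z}\td z<\infty.
\]

\begin{theorem}\label{thm:heat}
For every $\varphi\in L^2(\overline\Omega,\mu_\tau)$ the function $e^{tB_\tau}\varphi$ is the restriction of a unique element of $\calF_{\tau,t}$. The resulting map $L^2(\overline\Omega,\mu_\tau)\to\calF_{\tau,t}$ is a unitary isomorphism.
\end{theorem}

\begin{proof}
Let $f_{y,\xi}$ be the entire extension of \eqref{eq:semigroup}, and put $u=(\e-ty)(\e+ty)^{-1}$. Then
\[
 e^{\tr z}f_{y,\xi}(2tz)=e^{(z|u)}p(\e+ty)\xi.
\]
The point $u$ lies in the bounded symmetric domain, where the series for $\KK_\tau$ converges. So this section is the vector $e^{u^*}p(\e+ty)\xi$ of $\calF_\tau$.

For small $v\in J$ we have $e^\e e^{v^*}\xi=e^{(v(\e-v)^{-1})^*}p(\e-v)\xi$. Insert this in \eqref{eq:kernelB} with $v=\frac12(\e-ty)$, and use $\tau(p(sy))=s^{-\varrho}\tau(p(y))$. We obtain
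\[
 \langle e^{u^*}p(\e+ty)\xi,\,e^{u'^*}p(\e+ty')\xi'\rangle=(2t)^{-\varrho}\langle p(y+y')\xi,\xi'\rangle,
\]
first for $y,y'$ near $\e/t$ and then on $\Omega\times\Omega$ by analyticity. Thus $\varphi_{y,\xi}\mapsto f_{y,\xi}$ extends to an isometry.

The points $u$ fill a neighbourhood of $0$ in $J$. So the closed span of the vectors $e^{u^*}\xi$ contains $M_\tau$, and the isometry is onto by Theorem \ref{thm:fock}. On $\mathcal D$, its composition with restriction is $e^{tB_\tau}$. This persists for all $\varphi$, because convergence in $\calF_{\tau,t}$ is locally uniform. Uniqueness follows since $e^{tB_\tau}$ is injective.
\end{proof}

\section{Example: A vector-valued family for $\mathrm{SU}(1,n)$}\label{sec:example}

Let $Z=\CC^n$ with $n\ge2$. Then $r=1$, $b=n-1$ and $\Omega=\RR_+\e$. Take $V=\frakp^-\otimes\chi_{\lambda-1}$ with $\lambda>0$, and let $\Pi_z$ be the orthogonal projection of $V$ onto $\CC z^*$. The eigenvalue of $\tau(H_\e)$ is $-\lambda-1$ on $\CC\e^*$ and $-\lambda$ on its orthogonal complement. Formulas \eqref{eq:R} and \eqref{eq:K} give
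\begin{align*}
 R_\tau(x)&=\frac{x^{\lambda-1}}{\Gamma(\lambda+1)}\Bigl(x\,\Pi_\e+(\lambda-1)(1-\Pi_\e)\Bigr),\\
 \calK_\tau(x)&=2\Bigl(K_{\lambda-n+1}(2x)+\frac{n-1}xK_{\lambda-n}(2x)\Bigr)\Pi_\e+2K_{\lambda-n}(2x)(1-\Pi_\e),
\end{align*}
with the classical $K$-Bessel functions $K_s$. Writing $k_s=2|z|^sK_s(2|z|)$, we find
\[
 \omega_\tau(z)=\frac{\bigl(k_{\lambda-n+1}+(n-1)k_{\lambda-n}\bigr)\Pi_z+(\lambda-1)k_{\lambda-n}(1-\Pi_z)}{\pi^n\,\Gamma(\lambda+1)}.
\]
This weight is non-negative exactly for $\lambda\ge1$, which is the unitary range. For $\lambda>1$ the bundle $\calE_\tau$ has rank $n$.

At the endpoint $\lambda=1$ the bundle $\calE_\tau$ is a trivial line bundle over $\CC^n\setminus\{0\}$, and $M_\tau$ is the ideal of polynomials vanishing at the origin. The norm becomes
\[
 \|f\|^2=\frac2{\pi^n}\int_{\CC^n}|f(z)|^2\,|z|^{-n}K_n(2|z|)\td z.
\]
The constant function is a holomorphic section which does not belong to $M_\tau$. In accordance with Theorem \ref{thm:fock} its norm is infinite, and the divergence is only logarithmic.

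\end{document}
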